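\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Optimal Bounds and Minimax Rates for Average Causal Effects in Fixed Effects Logit Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately average causal effects can be learned in the fixed effects logit model with $n$ units and $T$ periods. We first place the sharp and outer bounds of Davezies, D'Haultf\oe uille and Laage in a single family. For arbitrary covariates, the length of the identified set is an explicit product of hyperbolic tangents, times a factor whose optimal upper and lower bounds do not depend on $T$. This gives closed-form outer bounds of smallest worst-case length. For bounded covariates and an unknown slope, we then find the minimax risk up to a constant, for all $n$ and $T$. Root-$n$ estimation is possible if and only if $T\ge\kappa\ln n-O(1)$, where $\kappa$ is explicit. Once $T-\kappa\ln n\to\infty$, our estimator is as precise as if the individual effects were observed, and the usual confidence interval is uniformly valid.
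\end{abstract}

\section{Introduction}

This paper is about average marginal effects (AME), average treatment effects (ATE) and average structural functions (ASF) in the static fixed effects (FE) logit model. Davezies, D'Haultf\oe uille and Laage (2021), DDL hereafter, obtain their sharp bounds. Their Theorem 1 expresses these bounds through Hankel determinants and says when they coincide. Their Theorem 2 gives outer bounds that are simple averages over units.

How far apart the sharp bounds are is only partly understood. Let $d_s$ be the difference between the covariate index at period $s$ and the index at which the effect is evaluated, and suppose $|d_s|\le c$. DDL bound the length of the identified set by $4^{-T}$ if $c\le\ln2$, and by a multiple of $[(e^c-1)/4]^T$ if $\ln 2\le c<\ln5$. For $c>\ln 5$ their outer bounds may diverge with $T$. Moreover, a short identified set need not imply precise estimates, since statistics with a very small bias may have a very large variance. We settle both the identification and the estimation question.

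Section \ref{sec:id} strengthens the two identification theorems of DDL, under their assumptions. For the ATE and the ASF, the sharp bounds given $X=x$ satisfy
\begin{equation}\label{eq:intro1}
e^{-\KL(x)}\prod_{s=1}^T\left|\tanh\frac{d_s}{4}\right|\;\le\;\overline\delta(x)-\underline\delta(x)\;\le\;\prod_{s=1}^T\left|\tanh\frac{d_s}{4}\right|,
\end{equation}
and a similar formula holds for the AME. Here $\KL(x)$ is the Kullback--Leibler divergence between a hyperbolic secant law and the law of the individual effect. It is finite for normal effects, for instance. The upper bound is attained for every $T$ and $x$, and the lower bound is asymptotically exact for bounded covariates. The optimal rate under $|d_s|\le c$ is thus $\rho^T$, with $\rho:=\tanh(c/4)$, for every $c$.

Section \ref{sec:est} turns to estimation. With bounded covariates and an unknown slope, the minimax risk is, up to a constant and for all $n,T\ge2$,
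\begin{equation}\label{eq:rate}
\eta_{n,T}:=n^{-1/2}+\rho^{K},\qquad K:=\max\left\{k\in[0,T]:\ 2T\psi(k/T)\le\ln n\right\},
\end{equation}
where $\psi(u):=[(1+u)\ln(1+u)+(1-u)\ln(1-u)]/2$. The number $K$ counts the periods that the sample size allows us to use for bias removal. It equals $T$ if $n\ge4^T$, and is close to $(T\ln n)^{1/2}$ when $T/\ln n$ is large. From \eqref{eq:rate} we deduce the number of periods needed for root-$n$ estimation, up to an additive constant.

\paragraph{Related literature}
Chernozhukov et al.\ (2013) show that nonparametric bounds can shrink exponentially in $T$, with discrete covariates and under restrictions on their joint law with the individual effect. Dobronyi et al.\ (2021) apply moment problems to dynamic logit models. Pakel and Weidner (2023) build outer bounds in general models, using linear programming to find statistics whose conditional means enclose the effect. Our family of bounds follows that principle, in closed form.

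Bias corrections of fixed order (Hahn and Newey, 2004; Bonhomme, Jochmans and Weidner, 2026) require $T$ to grow like a power of $n$. Dhaene and Weidner (2023) iterate such corrections and raise the question of the optimal trade-off between bias and variance. The closest work to Section \ref{sec:est} is Beyhum et al.\ (2026). In a much wider class of models, and under regularity conditions, they obtain an exponentially small bias and asymptotic normality. For the logit model, we add the optimal exponent, the optimal trade-off with the variance and a matching lower bound. We need neither a density nor a bounded support for the individual effect. In binomial mixtures, which have no covariates, a change of regime near $T=\ln n$ is known for estimating the mixing distribution (Tian, Kong and Valiant, 2017; Vinayak et al., 2019) and its density (Lee and Kennedy, 2026). Lowering the degree of a Chebyshev approximation to keep its coefficients small is an idea used by Vinayak et al.\ (2019).

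Finally, the tools of Section \ref{sec:id} are classical. The function $\cos\Phi$ below is a Chebyshev--Markov rational function (Akhiezer, 1956; Borwein, Erd\'elyi and Zhang, 1994). For the link between the range of a moment and a prediction error, see Dette and Studden (1997) and Simon (2005). For rational versions of Szeg\H{o}'s theorem, see Bultheel et al.\ (1999). Our minimax lower bound uses the beta-binomial eigenvalues found, for example, in Diaconis, Khare and Saloff-Coste (2008).

\section{Identification}\label{sec:id}

\subsection{The set-up}

Each unit has outcomes $Y=(Y_1,\dots,Y_T)$, covariates $X=(X_1,\dots,X_T)$ with $X_s\in\R^p$, and an unobserved effect $\alpha\in\R$. We write $S:=\sum_sY_s$ and $\Lambda(z):=1/(1+e^{-z})$.

\begin{hyp}\label{h:model}
$Y_s=1\{X_s'\beta_0+\alpha+\eps_s\ge0\}$ for $s=1,\dots,T$. Given $(X,\alpha)$, the errors are independent with cdf $\Lambda$. The slope $\beta_0$ is identified.
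\end{hyp}

Proposition 1 of DDL gives a rank condition for the last requirement. The target is $\delta_0:=E[g(X,\alpha,\beta_0)]$, where $g$ is known and $E[\sup_a|g(X,a,\beta_0)|]<\infty$. We write $E_x$ for expectations given $X=x$. The intervals $\Delta=[\underline\delta,\overline\delta]$ and $\Delta(x)=[\underline\delta(x),\overline\delta(x)]$ are the closures of the identified sets of $\delta_0$ and $E_x[g(x,\alpha,\beta_0)]$.

Fix $x$ and a reference index $v\in\R$. For $A\subseteq\{1,\dots,T\}$, let
$$d_s:=x_s'\beta_0-v,\quad a_s:=e^{d_s},\quad\rho_s:=\tanh\frac{d_s}4=\frac{\sqrt{a_s}-1}{\sqrt{a_s}+1},\quad\Omega_A(w):=\prod_{s\in A}(1+a_sw).$$
We drop the subscript $A$ when it contains all periods, and write $\Omega_{-t}$ when only period $t$ is left out. Let $W:=e^{v+\alpha}$ and $\Omega(w)=\sum_je_jw^j$. Then $P(S=j|X=x,W=w)=e_jw^j/\Omega(w)$. So for any polynomial $R(w)=\sum_{j=0}^TR_jw^j$,
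\begin{equation}\label{eq:stat}
E_x[\phi(S)|W=w]=R(w)/\Omega(w),\qquad\text{where }\phi(j):=R_j/e_j .
\end{equation}
We denote by $\V$ the space of these ratios $R/\Omega$. Their means are identified.

\begin{hyp}\label{h:g}
For every $x$, there are $v\in\R$ and a real polynomial $Q$ of degree at most $T+1$ such that $g(x,\alpha,\beta_0)=G(e^{v+\alpha})$, where $G(w):=Q(w)/[(1+w)\Omega(w)]$.
\end{hyp}

This is Assumption 3 of DDL, whose variable $u$ is $w/(1+w)$ and whose coefficient $\lambda_{T+1}$ is $(-1)^{T+1}Q(-1)$. Our results involve
$$\ell(x):=\frac{Q(-1)}{\prod_{s=1}^T(1+\sqrt{a_s})^2},\qquad L(x):=|\ell(x)|.$$
The three leading examples concern a period $t$. In each, $Q=q\,\Omega_{-t}$ with $\deg q\le2$.

\begin{example}[AME]
Let $g=\beta_{01}\Lambda'(x_t'\beta_0+\alpha)$. Then $v=x_t'\beta_0$, $q(w)=\beta_{01}w$ and $L(x)=\frac14|\beta_{01}|\prod_{s\ne t}|\rho_s|$.
\end{example}

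\begin{example}[ATE]
Let $x_{t1}$ be binary, let $x_t^{(j)}$ be $x_t$ with first component set to $j$, and let $g=\Lambda(x_t^{(1)\prime}\beta_0+\alpha)-\Lambda(x_t^{(0)\prime}\beta_0+\alpha)$. Then $v=x_t^{(1-x_{t1})\prime}\beta_0$, $q(w)=(2x_{t1}-1)(a_t-1)w$ and $L(x)=\prod_s|\rho_s|$.
\end{example}

\begin{example}[ASF]
Let $g=\Lambda(\tilde x'\beta_0+\alpha)$ for a given $\tilde x$. Then $v=\tilde x'\beta_0$, $q(w)=w(1+a_tw)$ and $L(x)=\prod_s|\rho_s|$.
\end{example}

We use one result of DDL (Lemma 1, Proposition 2 and Theorem 1). In our notation, it states that under Assumptions \ref{h:model}--\ref{h:g}, $\Delta=[E\underline\delta(X),E\overline\delta(X)]$ and
\begin{equation}\label{eq:DDL}
\Delta(x)=\left\{\int G\,dF:\ F\text{ is a law on }[0,\infty],\ \int H\,dF=E_x[H(W)]\text{ for all }H\in\V\right\}.
\end{equation}

\subsection{Reparametrization by angles}

For $w\in[0,\infty]$, define
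$$\theta:=2\arctan\sqrt w,\qquad\theta_s:=2\arctan\sqrt{a_sw},\qquad\Phi:=\theta+\sum_{s=1}^T\theta_s .$$
Inside expectations, these angles are evaluated at $w=W$. Let $\Pi(z):=\prod_s(1-\rho_sz)$, and let $\mathcal C_T$ be the span of $1,\cos\theta,\dots,\cos T\theta$. Functions of $z$ written without an argument are evaluated at $e^{\ii\theta}$. All proofs are in the appendix.

\begin{lem}\label{lem:angle}
We have $H\in\V$ if and only if $|\Pi|^2H\in\mathcal C_T$. Under Assumption \ref{h:g}, $|\Pi|^2G-\frac12\ell(x)\cos((T+1)\theta)\in\mathcal C_T$. Finally, $\Pi^2=|\Pi|^2e^{\ii((T+1)\theta-\Phi)}$.
\end{lem}

The angle $\theta$ is uniform on $(0,\pi)$ exactly when $\alpha$ has the hyperbolic secant density
$$\mathsf p_x^*(a):=\frac1{2\pi\cosh((v+a)/2)} .$$
Let $\mathsf p_x$ be the density of the absolutely continuous part of the law of $\alpha$ given $X=x$. We set $\KL(x):=\int\mathsf p_x^*\ln(\mathsf p_x^*/\mathsf p_x)\in[0,\infty]$.

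\subsection{Sharp bounds and their length}

Let $\F$ be the set of functions $f=B/\Pi$, where $B$ is a real polynomial of degree at most $T$ with $B(0)=1$. Define
$$G_f^\pm:=G-\frac{\ell(x)}2\re\left(e^{-\ii\Phi}f^2\right)\pm\frac{L(x)}2|f|^2,\qquad\varsigma(x):=\min_{f\in\F}E_x|f|^2 .$$
The minimum is a least squares problem in the coefficients of $B$.

\begin{thm}\label{thm:id}
Under Assumptions \ref{h:model}--\ref{h:g}, the following hold for every $x$.
\begin{enumerate}
\item For every $f\in\F$, we have $G_f^\pm\in\V$ and $\Delta(x)\subseteq[E_xG_f^-,E_xG_f^+]$. The two intervals are equal if $f$ attains $\varsigma(x)$. In particular, $\overline\delta(x)-\underline\delta(x)=L(x)\,\varsigma(x)$.
\item We have $e^{-\KL(x)}\le\varsigma(x)\le1$, so that
$$e^{-\KL(x)}L(x)\le\overline\delta(x)-\underline\delta(x)\le L(x).$$
Both inequalities are equalities if $\alpha|X=x$ has density $\mathsf p_x^*$.
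\item Fix the law of $W$ and a sequence $(d_s)_{s\ge1}$ with $\sum_se^{-|d_s|/2}=\infty$. Then $\varsigma(x)\to e^{-\KL(x)}$ as $T\to\infty$.
\end{enumerate}
\end{thm}

Point 1 contains both sets of bounds of DDL. The least squares choice of $f$ gives their sharp bounds, and $f=1/\Pi$ gives their outer bounds. It also contains their criterion for point identification. Indeed $\varsigma(x)=0$ if and only if some $B$ vanishes at $e^{\pm\ii\theta}$ for all $\theta$ in the support, that is, if and only if $\alpha|X=x$ takes at most $T/2$ values.

Points 2 and 3 separate the role of the covariates from that of the individual effect. If $\KL(x)<\infty$, the length is of exact order $L(x)$, uniformly in $T$. It is thus exponentially small for any bounded covariates. Boundedness is not essential: for the ASF with covariates i.i.d.\ over time, $\overline\delta-\underline\delta\le(E|\tanh(d_1/4)|)^T$ whatever their law. On the other hand, with a linear trend, say $d_s=s$, the product $\prod_s|\rho_s|$ has a positive limit. If $\KL(x)<\infty$, the identified set of the ASF then does not shrink to a point.

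\subsection{Outer bounds}

The choice $f=1$ needs no first step and leads to an explicit statistic. For a set $A$ of periods, define the polynomial $\mathbb T_A$, of degree $|A|+1$, by
\begin{equation}\label{eq:TA}
\mathbb T_A(-\xi^2):=\frac12\sum_\pm(1\pm\xi)^2\prod_{s\in A}(1\pm\sqrt{a_s}\,\xi)^2 .
\end{equation}
Taking $\xi=\ii\sqrt w$ with $w>0$, and then $\xi=1$, gives
\begin{equation}\label{eq:TAval}
\mathbb T_A(w)=(1+w)\Omega_A(w)\cos\Big(\theta+\sum_{s\in A}\theta_s\Big),\qquad\mathbb T_A(-1)=2\prod_{s\in A}(1+\sqrt{a_s})^2 .
\end{equation}
Call a real polynomial $N$ \emph{admissible} if $\deg N\le T+1$ and $N(-1)=Q(-1)$. Then $R:=(Q-N)/(1+w)$ is a polynomial of degree at most $T$. The statistic $\phi_N$ that \eqref{eq:stat} associates with $R$ satisfies
\begin{equation}\label{eq:bias}
E_x[\phi_N(S)|W=w]=G(w)-\frac{N(w)}{(1+w)\Omega(w)} .
\end{equation}
By \eqref{eq:TAval}, $N^\circ:=\ell(x)\mathbb T_{\{1,\dots,T\}}/2$ is admissible, and its bias is $-\frac12\ell(x)\cos\Phi$. Integrating Theorem \ref{thm:id} over $x$ gives the following.

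\begin{cor}\label{cor:outer}
Under Assumptions \ref{h:model}--\ref{h:g}, $\Delta\subseteq\big[E[\phi_{N^\circ}(S)]\pm\frac12E[L(X)]\big]$. Whatever the law of $X$, equality holds when $\alpha|X$ has density $\mathsf p_X^*$. Hence no valid bounds have a smaller worst-case length over the laws of $\alpha|X$.
\end{cor}

These bounds need not be shorter than the outer bounds of DDL at every law of $\alpha$, but the gain can be large. Take the ASF with $d_s=2$ for all $s$. Their interval has length $[(e^2-1)/4]^TE[(1+(e^2-1)\Lambda(v+\alpha))^{-T}]$, which diverges with $T$ if $\alpha$ is unbounded below. Ours has length $\tanh(1/2)^T$, less than $0.0005$ at $T=10$.

\section{Estimation and inference}\label{sec:est}

From now on, $\delta_0$ is the AME, the ATE or the ASF, and $n,T\ge2$. In these examples the reference index is a known function $v(x_t,\beta_0)$. Fix a compact set $\X\subset\R^p$, a compact convex set $\B\subset\R^p$ and $\iota>0$. For the ATE, the first coordinate is binary on $\X$. Let $Z_{ss'}:=(Y_s-Y_{s'})(X_s-X_{s'})$.

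\begin{hyp}\label{h:class}
The $(Y_i,X_i,\alpha_i)_{i\le n}$ are i.i.d., $X_s\in\X$ for all $s$, and $\beta_0\in\B$. The smallest eigenvalue of $\binom T2^{-1}\sum_{s<s'}E[Z_{ss'}Z_{ss'}']$ is at least $\iota$.
\end{hyp}

The last condition is a uniform rank condition for $\beta_0$. Let $\PT$ be the set of all data generating processes (DGPs) satisfying Assumptions \ref{h:model} and \ref{h:class}. We define
$$c:=\max\left\{|x^{*\prime}b-v(x^\circ,b)|:\ x^*,x^\circ\in\X,\ b\in\B\right\},\qquad\rho:=\tanh(c/4),$$
and suppose $c>0$. The next condition is used only for lower bounds.

\begin{hyp}\label{h:rich}
$\X$ is not contained in an affine hyperplane. For the AME and the ATE, the maximum defining $c$ is attained at some $b$ with $b_1\ne0$.
\end{hyp}

Recall $\psi$, $K$ and $\eta_{n,T}$ from \eqref{eq:rate}, and let
$$u^*:=\max\{u\in[0,1]:\psi(u)\le u\ln(1/\rho)\},\qquad h:=\sech(c/2),\qquad u_0:=(h+u^*)/2 .$$
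The function $\psi$ is strictly convex, with $\psi(0)=0$ and $\psi'(h)=\operatorname{artanh}h=\ln(1/\rho)$. Hence
\begin{equation}\label{eq:u0}
h<u_0<u^*\le 1\qquad\text{and}\qquad\psi(u_0)<u_0\ln(1/\rho).
\end{equation}
Throughout, $C$ denotes positive constants that depend only on $\X$, $\B$, $\iota$ and, for the ASF, $\tilde x$.

\subsection{Definition of the estimator}

Our bound on the size of $\phi_{N^\circ}$ involves $(2\rho)^T$. This is harmless if $\rho<1/2$, that is, if $c<\ln9$. For larger $c$, we remove bias with only $k$ of the periods, evenly spread over the ordered indices. Let $m:=T-4$. The estimator is computed as follows.
\begin{enumerate}
\item Split the sample into two folds of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, as in Chernozhukov et al.\ (2018). In each fold, maximize the pairwise conditional log-likelihood $\sum_i\sum_{s<s'}\ln\Lambda(Z_{i,ss'}'b)$ over $b\in\B$.

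\item For each unit, compute $d_s$, $a_s$, $\rho_s$, $q$ and $Q$ with $\beta_0$ replaced by the estimate from the other fold.

\item If $c<\ln9$ or $m(1-u_0)<1$, let $N:=N^\circ$. Otherwise, let
\begin{equation}\label{eq:k}
k:=\max\left(\lceil u_0m\rceil,\ \lfloor Km/T\rfloor-1\right),\qquad u:=k/m\in[u_0,1).
\end{equation}
Put aside period $t$ and a set $J$ of three other periods. Relabel the rest as $1,\dots,m$ so that $d_1\le\dots\le d_m$. Let
$$A:=\{s\le m:\lfloor us\rfloor>\lfloor u(s-1)\rfloor\},\qquad A':=\{1,\dots,m\}\setminus A,$$
so that $|A|=k$. With $M(w):=\prod_\pm[u^2(1-e^{\pm c}w)^2+4e^{\pm c}w]$, let $N$ be
$$N_k:=\frac{q(-1)\,\Omega_J(-1)}{2M(-1)}\Big(\prod_{s\in A}(-\rho_s)\Big)\,M\,\mathbb T_A\,\Omega_{A'} .$$

\item Let $\widehat\phi_i:=\phi_N(S_i)$, using the polynomial $N$ of unit $i$, and $\widehat\delta:=n^{-1}\sum_i\widehat\phi_i$.
\end{enumerate}

We have $M(-1)\ge(u_0^2-h^2)^2>0$. The polynomial $N_k$ is admissible by \eqref{eq:TAval}, because $-\rho_s(1+\sqrt{a_s})^2=1-a_s$. The bias of $\phi_N$ depends on the size of $N$ on the positive half-line, whereas the size of $\phi_N$ depends on that of $N$ on circles in the complex plane. The factor $M$ vanishes at the negative points that contribute most to the latter. Without it, our bound would lose a factor $T^{1/4}$.

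The next proposition is the main step. It applies to any covariate path. Let $\mu(w):=\sum_sa_sw/(1+a_sw)$ be the mean of $S$ given $W=w$.

\begin{prop}\label{prop:key}
Let $x\in\X^T$ and let the slope be any point of $\B$. Consider either
\begin{enumerate}
\item[(a)] $N=N^\circ$, with $k:=T$ and $V:=(2\rho)^T$; or
\item[(b)] $N=N_k$ for an integer $k\in[u_0m,m-1]$, with $V:=\rho^k\exp\{m\psi((k+1)/m)\}$.
\end{enumerate}
Then, for all $w>0$ and $j\in\{0,\dots,T\}$,
\begin{align}
\left|E_x[\phi_N(S)|W=w]-G(w)\right|&\le C\rho^k,\label{eq:key1}\\
|\phi_N(j)-G(w)|&\le C\left(T^{-1/2}+V+|j-\mu(w)|/T\right).\label{eq:key2}
\end{align}
\end{prop}

\subsection{The minimax rate}

Let $\delta_n:=n^{-1}\sum_ig(X_i,\alpha_i,\beta_0)$ be the infeasible estimator that uses the true slope and individual effects.

\begin{thm}\label{thm:minimax}
The following hold for all $n,T\ge2$.
\begin{enumerate}
\item For every $P\in\PT$,
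$$E_P|\widehat\delta-\delta_n|\le C\left(\rho^K+(nT)^{-1/2}+n^{-1}\right),\qquad E_P|\widehat\delta-\delta_0|\le C\eta_{n,T}.$$
If $c<\ln9$, we also have $E_P|\widehat\delta-\delta_0|\le\frac12E_P[L(X)]+Cn^{-1/2}$.
\item Under Assumption \ref{h:rich}, there is $\iota_0>0$, independent of $n$ and $T$, with the following property. If $\iota\le\iota_0$, every estimator $\widetilde\delta$ satisfies
$$\sup_{P\in\PT}E_P|\widetilde\delta-\delta_0|\ge\eta_{n,T}/C .$$
Moreover, every confidence interval with coverage at least $1-\tau>1/2$ on $\PT$ has expected length at least $(1-2\tau)^2\eta_{n,T}/C$ at some $P\in\PT$.
\end{enumerate}
\end{thm}

By Markov's inequality, $[\widehat\delta\pm C\eta_{n,T}/\tau]$ has coverage at least $1-\tau$. So $\eta_{n,T}$ is also the optimal order of length for confidence intervals.

If $c\le\ln9$, the rate simplifies to $n^{-1/2}+\rho^T$. Indeed $\psi(u)\le u\ln2$, so $K<T$ implies $\rho^K\le2^{-K}\le n^{-1/2}$. Sampling error and the identified set are then the only obstacles. For $c<\ln9$, the last bound of Point 1 adapts to the law of the covariates, and by Corollary \ref{cor:outer} its constant $1/2$ cannot be lowered. If $c>\ln9$, there are sequences $(n,T)$ along which $\rho^K$ exceeds both $n^{-1/2}$ and $\rho^T$ by a power of $n$. The length of the identified set then understates the difficulty of the problem.

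\subsection{Root-$n$ inference on $\delta_0$}

Let
$$\kappa:=\frac1{2u^*\ln(1/\rho)},$$
and note that $u^*=1$ if $c\le\ln9$. For $c=1$, $2$ and $3$, $\kappa$ is about $0.36$, $0.65$ and $1.39$. Let $\sigma_P^2$ be the variance of $g(X,\alpha,\beta_0)$ and $\widehat\sigma^2:=n^{-1}\sum_i(\widehat\phi_i-\widehat\delta)^2$. With $z_{1-\tau/2}$ the standard normal quantile, define $\mathrm{CI}_{1-\tau}:=[\widehat\delta\pm z_{1-\tau/2}\,\widehat\sigma/\sqrt n]$.

\begin{thm}\label{thm:rootn}
Let $n\to\infty$ and $T=T_n\ge2$.
\begin{enumerate}
\item Suppose that Assumption \ref{h:rich} holds and $\iota\le\iota_0$. There is an estimator with $\sup_{\PT}E_P|\widetilde\delta-\delta_0|=O(n^{-1/2})$ if and only if $T-\kappa\ln n$ is bounded below.
\item If $T-\kappa\ln n\to\infty$, then $\sup_{\PT}\sqrt n\,E_P|\widehat\delta-\delta_n|\to0$. Moreover, for all $\underline\sigma>0$ and $\tau\in(0,1)$,
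$$\sup_{P\in\PT:\,\sigma_P\ge\underline\sigma}\left|P(\delta_0\in\mathrm{CI}_{1-\tau})-(1-\tau)\right|\to0 .$$
\end{enumerate}
\end{thm}

Above the threshold, not observing the $\alpha_i$ therefore costs nothing to first order. No upper bound on $T$ is needed. Since the constants do not depend on $t$, Point 1 of Theorem \ref{thm:minimax} and Point 2 of Theorem \ref{thm:rootn} extend to effects averaged over periods, by averaging $\widehat\phi_i$ and $L$ over $t$.

\section{Conclusion}

In the FE logit model, the length of the identified set of an average effect is governed by the product of the $|\tanh(d_s/4)|$. With bounded covariates, the minimax risk is of order $n^{-1/2}+\rho^K$, and $\kappa\ln n$ periods are necessary and sufficient for the parametric rate.

Three limits of Section \ref{sec:est} should be noted. The number of covariates is fixed, which excludes a full set of time dummies as $T$ grows. The constants $C$ are not optimized, and we have not studied the estimator by simulation. Finally, for $c\ge\ln9$, our rate is the worst case over the laws of the covariates, and particular laws may allow a faster one.

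\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akhiezer, N. I. (1956). \emph{Theory of Approximation}. Ungar.

Beyhum, J., G. Dhaene, C. Pakel and M. Weidner (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

Bonhomme, S., K. Jochmans and M. Weidner (2026). Orthogonal moments in likelihood models. arXiv:2609.31561.

Borwein, P., T. Erd\'elyi and J. Zhang (1994). Chebyshev polynomials and Markov--Bernstein type inequalities for rational spaces. \emph{Journal of the London Mathematical Society} 50, 501--519.

Bultheel, A., P. Gonz\'alez-Vera, E. Hendriksen and O. Nj\aa stad (1999). \emph{Orthogonal Rational Functions}. Cambridge University Press.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.

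Chernozhukov, V., I. Fern\'andez-Val, J. Hahn and W. Newey (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81, 535--580.

Darroch, J. N. (1964). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 35, 1317--1321.

Davezies, L., X. D'Haultf\oe uille and L. Laage (2021). Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879. We follow the numbering of the revised version with this title.

Dette, H. and W. J. Studden (1997). \emph{The Theory of Canonical Moments with Applications in Statistics, Probability, and Analysis}. Wiley.

Dhaene, G. and M. Weidner (2023). Approximate functional differencing. arXiv:2301.13736.

Diaconis, P., K. Khare and L. Saloff-Coste (2008). Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statistical Science} 23, 151--178.

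Dobronyi, C., J. Gu, K. Kim and T. Russell (2021). Identification of dynamic panel logit models with fixed effects. arXiv:2104.04590, revised version.

Hahn, J. and W. Newey (2004). Jackknife and analytical bias reduction for nonlinear panel models. \emph{Econometrica} 72, 1295--1319.

Lee, J. and E. H. Kennedy (2026). Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.

Pakel, C. and M. Weidner (2023). Bounds on average effects in discrete choice panel data models. arXiv:2309.09299, revised September 2026.

Simon, B. (2005). \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. American Mathematical Society.

Tian, K., W. Kong and G. Valiant (2017). Learning populations of parameters. \emph{Advances in Neural Information Processing Systems} 30.

Vinayak, R. K., W. Kong, G. Valiant and S. M. Kakade (2019). Maximum likelihood estimation for learning populations of parameters. arXiv:1902.04553.

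Walsh, J. L. (1935). \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}. American Mathematical Society.

\endgroup

\appendix

\section{Proofs of the identification results}

\subsection{Lemma \ref{lem:angle}}

Let $\Gamma:=\prod_s(1+\sqrt{a_s})^2$. Since $e^{\ii\theta}=(1+\ii\sqrt w)/(1-\ii\sqrt w)$,
$$1-\rho_se^{\ii\theta}=\frac2{1+\sqrt{a_s}}\cdot\frac{1-\ii\sqrt{a_sw}}{1-\ii\sqrt w}.$$
This number has argument $(\theta-\theta_s)/2$, which gives the last claim. Taking moduli, $|\Pi|^2=4^T\Omega(w)/[\Gamma(1+w)^T]$. So $|\Pi|^2\V$ is the set of polynomials of degree at most $T$ in $1/(1+w)=(1+\cos\theta)/2$, which is $\mathcal C_T$.

Likewise, $|\Pi|^2G=4^TQ(w)/[\Gamma(1+w)^{T+1}]$ is a polynomial of degree at most $T+1$ in $1/(1+w)$. Its coefficient of degree $T+1$ is $4^T\ell(x)$. The second claim follows because $[(1+\cos\theta)/2]^{T+1}-\cos((T+1)\theta)/(2\cdot4^T)\in\mathcal C_T$.

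\subsection{Theorem \ref{thm:id}}

\paragraph{Point 1.}
Let $f=B/\Pi\in\F$. Then $|\Pi|^2|f|^2=|B|^2\in\mathcal C_T$. By Lemma \ref{lem:angle},
$$|\Pi|^2\re(e^{-\ii\Phi}f^2)=\re\left(e^{-\ii(T+1)\theta}B^2\right)\in\cos((T+1)\theta)+\mathcal C_T,$$
since $B^2$ has constant term $1$ and degree at most $2T$. Lemma \ref{lem:angle} now gives $G_f^\pm\in\V$. As $G_f^-\le G\le G_f^+$, \eqref{eq:DDL} shows that $\Delta(x)$ lies in $[E_xG_f^-,E_xG_f^+]$, an interval of length $L(x)E_x|f|^2$. It remains to prove that $\Delta(x)$ has length $L(x)\varsigma(x)$.

To a law $F$ in \eqref{eq:DDL}, associate the measure $d\nu=|\Pi|^{-2}dF$ on $\theta\in[0,\pi]$ and the moments $\gamma_j:=\int\cos(j\theta)\,d\nu$. By Lemma \ref{lem:angle}, the constraints in \eqref{eq:DDL}, including that on total mass, say exactly that $\gamma_0,\dots,\gamma_T$ take their true values. Under these constraints, $\int G\,dF$ equals $\ell(x)\gamma_{T+1}/2$ plus a constant.

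By the Carath\'eodory--Toeplitz theorem, real numbers $\gamma_0,\dots,\gamma_{T+1}$ are the cosine moments of a positive measure on $[0,\pi]$ if and only if $(\gamma_{|i-j|})_{0\le i,j\le T+1}$ is positive semidefinite. Let $\Sigma$ be the block of this matrix with $1\le i,j\le T$. Let $\gamma:=(\gamma_1,\dots,\gamma_T)'$ and $\tilde\gamma:=(\gamma_T,\dots,\gamma_1)'$. Both vectors are in the range of $\Sigma$, because the true matrix is positive semidefinite. With $\Sigma^+$ the pseudo-inverse, least squares and the invariance of $\Sigma$ under reversal give
$$\varsigma(x)=\min_B\int|B|^2d\nu=\gamma_0-\gamma'\Sigma^+\gamma=\gamma_0-\tilde\gamma'\Sigma^+\tilde\gamma .$$
The generalized Schur complement of $\Sigma$ is thus the $2\times2$ matrix with diagonal entries $\varsigma(x)$ and off-diagonal entries $\gamma_{T+1}-\gamma'\Sigma^+\tilde\gamma$. The feasible values of $\gamma_{T+1}$ therefore form an interval of length $2\varsigma(x)$, as required.

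\paragraph{Point 2.}
Taking $f=1$ gives $\varsigma(x)\le1$. Let $\omega$ be the density of the absolutely continuous part of the law of $\theta$, relative to $d\theta/\pi$. Then $\int_0^\pi\ln\omega\,d\theta/\pi=-\KL(x)$. Any $f\in\F$ is analytic on the closed unit disc, has real coefficients and satisfies $f(0)=1$. So $\int_0^\pi\ln|f|^2d\theta\ge0$ by Jensen's formula. By Jensen's inequality,
$$E_x|f|^2\ge\int_0^\pi|f|^2\omega\,\frac{d\theta}\pi\ge\exp\left(\int_0^\pi\ln(|f|^2\omega)\frac{d\theta}\pi\right)\ge e^{-\KL(x)} .$$
The case of equality follows since $\KL(x)=0$ under $\mathsf p_x^*$.

\paragraph{Point 3.}
Szeg\H{o}'s theorem (Simon, 2005, Chapter 2) concerns a probability measure on the unit circle whose absolutely continuous part has density $\omega$ relative to the uniform law. It states that the infimum of the mean of $|f|^2$, over polynomials with $f(0)=1$, is the geometric mean of $\omega$. We apply it to the law of $e^{\pm\ii\theta}$ with an independent symmetric sign. By symmetry and convexity, real polynomials suffice. In view of Point 2, it is then enough to approximate any real polynomial $f$ with $f(0)=1$ by elements of $\F$, uniformly on the circle.

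We use the interpolation formula of Walsh (1935). Let $b_T(z):=\prod_{s\le T}(z-\rho_s)/(1-\rho_sz)$ and, for $|z|\le1$,
$$f_T(z):=\frac1{2\pi\ii}\oint_{|\xi|=2}\frac{f(\xi)}{\xi-z}\left[1-\frac z\xi\,b_T(z)\,b_T(1/\xi)\right]d\xi .$$
The bracket times $\Pi(z)$ is a polynomial in $z$ of degree at most $T+1$ that vanishes at $z=\xi$. So $\Pi f_T$ is a polynomial of degree at most $T$. It is real by symmetry and $f_T(0)=1$, whence $f_T\in\F$. For $|z|=1/2$,
$$1-\left|\frac{z-\rho_s}{1-\rho_sz}\right|^2=\frac{(1-|z|^2)(1-\rho_s^2)}{|1-\rho_sz|^2}\ge\frac{1-\rho_s^2}3\ge\frac{e^{-|d_s|/2}}3 .$$
Thus $b_T(1/\xi)\to0$ uniformly on $|\xi|=2$. Since $|b_T|=1$ on the unit circle, Cauchy's formula shows that $f_T\to f$ uniformly there.

\section{Proofs of the estimation results}

\subsection{A lemma on evenly spread periods}

\begin{lem}\label{lem:spread}
Let $1\le k<m$ be integers, $u=k/m$ and $A=\{s\le m:\lfloor us\rfloor>\lfloor u(s-1)\rfloor\}$. Let $y_1,\dots,y_m\in[0,1]$ be first nondecreasing and then nonincreasing. Then
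$$\prod_{s\in A}(1+y_s)\prod_{s\notin A}\sqrt{1-y_s^2}\le\exp\Big\{1+m\psi\Big(\frac{k+1}m\Big)-\frac18\sum_{s\in A}(y_s-u)^2\Big\}.$$
\end{lem}

\noindent\textbf{Proof:} Let $\lambda(y):=\max\{(y-u)/(1-u^2),\ \ln(1-u^2)/(2u)\}$. For $y\in[0,1]$,
\begin{align*}
\ln(1+y)&\le\ln(1+u)+(1-u)\lambda(y)-(y-u)^2/8,\\
\tfrac12\ln(1-y^2)&\le\tfrac12\ln(1-u^2)-u\lambda(y).
\end{align*}
The first line holds because $\ln(1+y)$ has second derivative at most $-1/4$. The second holds because its left side is below both zero and its tangent at $u$. Summing over $s$, the logarithm of the product is at most
$$m\psi(u)+\sum_{s=1}^m(1\{s\in A\}-u)\lambda(y_s)-\frac18\sum_{s\in A}(y_s-u)^2 .$$
Let $\langle\cdot\rangle$ denote the fractional part. Then $1\{s\in A\}-u=\langle u(s-1)\rangle-\langle us\rangle$ and $\langle um\rangle=0$. So the middle sum equals $\sum_{s<m}\langle us\rangle[\lambda(y_{s+1})-\lambda(y_s)]$. Since $\lambda$ is nondecreasing, the sequence $\lambda(y_s)$ rises and then falls. The sum is therefore at most
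$$\max_{[0,1]}\lambda-\min_{[0,1]}\lambda\le1-\frac{\ln(1-u^2)}{2u}\le1+\psi'(u),$$
where the last step compares power series term by term. By convexity, $m\psi(u)+\psi'(u)\le m\psi(u+1/m)$, and the lemma follows.

\subsection{Proposition \ref{prop:key}}

Here $e^{-c}\le a_s\le e^c$, the coefficients of $q$ are bounded by $C$, and $G=q/[(1+w)(1+a_tw)]$. Also, $L(x)\le C\prod_{s\ne t}|\rho_s|\le C\rho^T$.

For $w>0$, \eqref{eq:TAval} gives $|\mathbb T_A|\le(1+w)\Omega_A$, and we have $|M|\le C\,\Omega_{J\cup\{t\}}$. So \eqref{eq:key1} follows from \eqref{eq:bias}. We prove \eqref{eq:key2} in four steps.

\paragraph{Step 1: reduction to an integral over a circle.}
Let $r\in[0,\infty]$ solve $\mu(r)=j$. On $(0,\infty)$, $|G'(w)|\le C(1+w)^{-2}$ and $\mu'(w)\ge Te^{-c}(1+w)^{-2}$. Hence $|G(r)-G(w)|\le C|j-\mu(w)|/T$, and it suffices to show
\begin{equation}\label{eq:goal}
|\phi_N(j)-G(r)|\le C(T^{-1/2}+V).
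\end{equation}
For $j=0$ and $j=T$, this follows from \eqref{eq:key1} by letting $w\to0$ and $w\to\infty$, since $\rho^k\le V$. So let $0<r<\infty$, and put
$$\nu:=\frac{Tr}{(1+r)^2}\le T,\qquad h_s:=\frac{2\sqrt{a_sr}}{1+a_sr}=\sech\frac{d_s+\ln r}2 .$$
Then $\nu/(CT)\le h_s^2\le C\nu/T$. Given $W=r$, $S$ has mean $j$ and variance $\sum_sh_s^2/4\le C\nu$. If a sum of independent Bernoulli variables has an integer mean, that mean is a mode (Darroch, 1964). With Chebyshev's inequality, this yields $e_jr^j/\Omega(r)\ge1/(C\sqrt{1+\nu})$.

Consider the real polynomial $\Psi:=R-G(r)\Omega$, where $R=(Q-N)/(1+w)$. Its coefficient of degree $j$ is $e_j[\phi_N(j)-G(r)]$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
|\phi_N(j)-G(r)|\le C\sqrt{1+\nu}\int_0^\pi\frac{|\Psi(re^{\ii\varphi})|}{\Omega(r)}\,d\varphi .
\end{equation}
Moreover, $(1+w)\Psi=H\Omega_{-t}-N$, where $H(w):=q(w)-G(r)(1+w)(1+a_tw)$. The polynomial $H$ has degree at most two, has bounded coefficients and vanishes at $r$.

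\paragraph{Step 2: points close to $-1$.}
Let $\epsilon:=(1-\tanh(c/2))/3$, so that $|1-a_s|\le(1-3\epsilon)(1+a_s)$. If $|1+w|=\epsilon$ and $\xi^2=-w$, then
$$|1+a_sw|\le|1-a_s|+\epsilon a_s,\qquad|\rho_s|\,|1\pm\sqrt{a_s}\xi|^2\le(1+\epsilon)|1-a_s| .$$
Both bounds are at most $(1-2\epsilon)(1+a_s)$. By \eqref{eq:TA}, in both cases (a) and (b), $|\Psi|\le C(1-2\epsilon)^T\Omega(1)$ on the circle $|1+w|=\epsilon$. By the maximum principle, the same bound holds inside it. If $re^{\ii\varphi}$ lies in this disc, then $r\ge1-\epsilon$ and $\Omega(r)\ge(1-\epsilon)^T\Omega(1)$. Such points therefore contribute at most $C\sqrt T[(1-2\epsilon)/(1-\epsilon)]^T\le CT^{-1/2}$ to \eqref{eq:cauchy}.

At all other points $w=re^{\ii\varphi}$, we have $|1+w|\ge(1+r)/C$. The integrand in \eqref{eq:cauchy} is then at most $C(I_1+I_2)$, where
$$I_1:=\frac{|H(w)\Omega_{-t}(w)|}{(1+r)\Omega(r)},\qquad I_2:=\frac{|N(w)|}{(1+r)\Omega(r)} .$$
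Let $z:=\sin(\varphi/2)$, $y_s:=zh_s$ and $\xi^2=-w$. Since $|\re\xi|=z\sqrt r$,
\begin{equation}\label{eq:moduli}
|1+a_sw|=(1+a_sr)\sqrt{1-y_s^2},\qquad|1\pm\sqrt{a_s}\xi|^2\le(1+a_sr)(1+y_s),
\end{equation}
and $|1\pm\xi|^2\le2(1+r)$.

\paragraph{Step 3: the term $I_1$.}
Write $H(w)=(w-r)(H_1w+H_0)$. The numbers $H_1$, $H_0-rH_1$ and $rH_0$ are bounded. Treating $r\le1$ and $r\ge1$ separately, we get $|H_0|+r|H_1|\le C$. Hence $|H(w)|\le C|w-r|=2Crz$. By \eqref{eq:moduli}, $I_1\le C(\nu/T)\,z\,e^{-\nu z^2/C}$. As $\varphi/\pi\le z\le\varphi/2$,
$$\sqrt{1+\nu}\int_0^\pi I_1\,d\varphi\le\frac{C\nu}{T\sqrt{1+\nu}}\le CT^{-1/2}.$$

\paragraph{Step 4: the term $I_2$.}
In case (a), \eqref{eq:TA} and \eqref{eq:moduli} give $I_2\le C\rho^T(1+z)^T=CV\cos^{2T}((\pi-\varphi)/4)$. The integral of $I_2$ is thus at most $CVT^{-1/2}$, and \eqref{eq:goal} follows.

In case (b), the same formulas give
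$$I_2\le C\,\frac{|M(w)|}{(1+r)^4}\prod_{s\in A}|\rho_s|\prod_{s\in A}(1+y_s)\prod_{s\in A'}\sqrt{1-y_s^2}.$$
Let $D:=\sum_{s\in A}(y_s-u)^2$ and $D':=\sum_{s\in A}(c-|d_s|)$. The derivative of $d\mapsto\ln\tanh(d/4)$ is at least $1/C$ on $(0,c]$, so $\prod_A|\rho_s|\le\rho^ke^{-D'/C}$. Because the $d_s$ are ordered, Lemma \ref{lem:spread} applies to $(y_s)_{s\le m}$. Thus
\begin{equation}\label{eq:I2}
I_2\le CV\,\frac{|M(w)|}{(1+r)^4}\,e^{-D/8-D'/C}.
\end{equation}

Let $M_\pm$ be the two factors of $M$ and $h_\pm:=\sech((\ln r\pm c)/2)$. We have $M_\pm(-r)=(1+e^{\pm c}r)^2(u^2-h_\pm^2)$ and $|w+r|=2r\cos(\varphi/2)$. Therefore
$$|M_\pm(w)|\le C(1+r)^2\left[\cos(\varphi/2)+|u-h_\pm|\right].$$
Fix $s\in A$ and choose the sign of $d_s$ (either one if $d_s=0$). Then $|h_\pm-h_s|\le c-|d_s|$ and $|h_s-y_s|\le1-z\le\cos(\varphi/2)$. Bounding the other factor of $M$ by $C(1+r)^2$, we obtain
$$|M(w)|/(1+r)^4\le C\left[\cos(\varphi/2)+|y_s-u|+c-|d_s|\right].$$
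Averaging over $s\in A$ replaces the bracket by at most $\cos(\varphi/2)+\sqrt{D/k}+D'/k$. With \eqref{eq:I2}, this gives
$$I_2\le CV\left[\cos(\varphi/2)\,e^{-D/8}+k^{-1/2}\right].$$
Now $k\ge T/C$. Hence $D$ is a nonnegative quadratic in $z$ with leading coefficient $\sum_Ah_s^2\ge\nu/C$. It follows that
$$\int_0^\pi\cos(\varphi/2)\,e^{-D/8}d\varphi=2\int_0^1e^{-D/8}dz\le\frac C{\sqrt{1+\nu}} .$$
Since also $k^{-1/2}\le C/\sqrt{1+\nu}$, the term $I_2$ contributes at most $CV$ to \eqref{eq:cauchy}. This proves \eqref{eq:goal}.

\subsection{Theorem \ref{thm:minimax}, Point 1}

\paragraph{Step 1: the choice of $k$.}
Let $\zeta:=T^{-1/2}+V$, with $k$ and $V$ as in Proposition \ref{prop:key}. We claim that
\begin{equation}\label{eq:choice}
\rho^k\le C\rho^K,\qquad\zeta\le C\left(T^{-1/2}+\sqrt n\,\rho^K\right).
\end{equation}
If $N=N^\circ$, then $k=T\ge K$. In this case either $2\rho<1$ or $T\le C$, so $V\le CT^{-1/2}$. Otherwise, \eqref{eq:k} gives $k\ge K-6$. If $k=\lceil u_0m\rceil$, then $V$ decays exponentially in $m$ by \eqref{eq:u0}, so again $V\le CT^{-1/2}$. In the remaining case, $(k+1)/m\le K/T$. Then $m\psi((k+1)/m)\le T\psi(K/T)\le\frac12\ln n$, and $V\le\sqrt n\rho^k$.

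\paragraph{Step 2: the slope.}
Let $\widehat\beta$ be the estimate from one fold, whose size is at least $n/3$. Let $\mathcal L$ be its objective, averaged over units and pairs, and $\chi:=\|\widehat\beta-\beta_0\|$. The score of a pair at $\beta_0$ is $Z_{ss'}\Lambda(-Z_{ss'}'\beta_0)$. It is bounded. It has mean zero given $(X,\alpha)$, because $P(Y_s=1|Y_s\ne Y_{s'},X,\alpha)=\Lambda((X_s-X_{s'})'\beta_0)$. Scores of disjoint pairs are conditionally independent, and each pair meets a fraction at most $4/T$ of all pairs. Hence $E\|\nabla\mathcal L(\beta_0)\|^2\le C/(nT)$.

By Chebyshev's inequality, the sample average of $Z_{ss'}Z_{ss'}'$ has smallest eigenvalue at least $\iota/2$, except on an event of probability at most $C/n$. Outside this event, $-\nabla^2\mathcal L\succeq\mathrm{Id}/C$ on $\B$. Then
$$0\le\mathcal L(\widehat\beta)-\mathcal L(\beta_0)\le\|\nabla\mathcal L(\beta_0)\|\chi-\chi^2/C,$$
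so that $\chi\le C\|\nabla\mathcal L(\beta_0)\|$. Since $\B$ is bounded,
\begin{equation}\label{eq:beta}
E\chi\le C\left((nT)^{-1/2}+n^{-1}\right),\qquad E\min(1,\sqrt T\chi)\le Cn^{-1/2}.
\end{equation}

\paragraph{Step 3: the effect of a wrong slope.}
Fix $(x,\alpha)$ and $b\in\B$, and now write $\chi=\|b-\beta_0\|$. Let $P_b$ and $E_b$ refer to the law of $Y$ given $(x,\alpha)$ when the slope is $b$. Let $\phi$ be the statistic computed with $b$, and $U:=\phi(S)-g(x,\alpha,b)$. The means of $S$ under $b$ and $\beta_0$ differ by at most $CT\chi$, and both variances are at most $T/4$. So \eqref{eq:key2} gives
$$E_bU^2+E_{\beta_0}U^2\le C(\zeta+\chi)^2 .$$
Let $d_H^2:=\sum_y(\sqrt{P_b(y)}-\sqrt{P_{\beta_0}(y)})^2$. This quantity is subadditive over independent coordinates, and $\sqrt\Lambda$ and $\sqrt{1-\Lambda}$ are Lipschitz. Hence $d_H\le C\min(1,\sqrt T\chi)$. By the Cauchy--Schwarz inequality,
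$$|E_{\beta_0}U-E_bU|\le d_H\left(2E_bU^2+2E_{\beta_0}U^2\right)^{1/2}.$$
As $g$ is Lipschitz in the slope, $U_0:=\phi(S)-g(x,\alpha,\beta_0)$ satisfies
\begin{equation}\label{eq:U0}
|E_{\beta_0}U_0|\le|E_bU|+C\left[\chi+\zeta\min(1,\sqrt T\chi)\right],\qquad E_{\beta_0}U_0^2\le C(\zeta+\chi)^2 .
\end{equation}
Moreover, $|E_bU|\le C\rho^k$ by \eqref{eq:key1}.

\paragraph{Step 4: conclusion.}
Given the other fold, the variables $\widehat\phi_i-g(X_i,\alpha_i,\beta_0)$ in a fold are i.i.d., and \eqref{eq:U0} bounds their first two moments. The expected absolute value of their average is at most the absolute value of their mean plus $C(\zeta+\chi)/\sqrt n$. By \eqref{eq:beta},
$$E|\widehat\delta-\delta_n|\le C\left(\rho^k+(nT)^{-1/2}+n^{-1}+\zeta n^{-1/2}\right).$$
The first bound now follows from \eqref{eq:choice}. The second follows because $g$ is bounded, so that $E|\delta_n-\delta_0|\le Cn^{-1/2}$.

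If $c<\ln9$, then $N=N^\circ$ and $\zeta\le C$. Also $|E_bU|\le L_b(x)/2$, where $L_b$ is $L$ computed with $b$. By the product formulas in Examples 1--3, $|L_b(x)-L(x)|\le CT\rho^{T-2}\chi\le C\chi$. The same argument then gives the third bound.

\subsection{Theorem \ref{thm:minimax}, Point 2}

\paragraph{Step 1: a family of DGPs.}
Let $(x^*,x^\circ,b)$ attain $c$ as in Assumption \ref{h:rich}, with $x^\circ=x^*$ for the ASF. Set $\beta_0=b$. Units are of two equally likely types.

For the first type, $\alpha=0$ and the $X_s$ are i.i.d.\ uniform on $p+1$ affinely independent points of $\X$. These units alone ensure the eigenvalue condition of Assumption \ref{h:class} with some $\iota_0>0$ that does not depend on $T$.

For the second type, $X_t=x^\circ$ and $X_s=x^*$ for $s\ne t$. Then $a_s=a\in\{e^c,e^{-c}\}$ for $s\ne t$, and $q(-1)\ne0$ in each of Examples 1--3. Let $\gamma:=a_t/a$, $\bar\gamma:=\max(1,\gamma)$ and
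$$\vartheta:=2\arctan\sqrt{aW},\qquad U:=\frac{aW}{1+aW}=\frac{1-\cos\vartheta}2,\qquad\omega:=\frac{1+a_tW}{1+aW}=1-U+\gamma U .$$
For an integer $k\in[2,T+1]$ and $\epsilon\in[0,1]$, let $P_\epsilon$ be the DGP in which $\vartheta$ has density
$$\frac1\pi\left[1+\frac\epsilon{\bar\gamma}\,\omega\cos k\vartheta\right]\quad\text{on }(0,\pi).$$
This is a density because $0<\omega\le\bar\gamma$, $\omega$ is affine in $\cos\vartheta$ and $k\ge2$. All these DGPs belong to $\PT$ if $\iota\le\iota_0$. Below, $E_0$ integrates over a uniform $\vartheta$.

\paragraph{Step 2: the distance between the effects.}
By partial fractions,
$$G(W)\,\omega=\frac{q(W)}{(1+W)(1+aW)}=\frac{q(-1)}{1-a}\cdot\frac1{1+W}+\text{an affine function of }\cos\vartheta .$$
Let $\varrho:=(\sqrt a-1)/(\sqrt a+1)=\pm\rho$. Then
$$\frac1{1+W}=\re\frac1{1-\ii\sqrt W}=\re\frac{(1+\varrho)(1+e^{\ii\vartheta})}{2(1+\varrho e^{\ii\vartheta})}=\frac{1+\varrho}2+\frac{1-\rho^2}2\sum_{j\ge1}(-\varrho)^{j-1}\cos j\vartheta .$$
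Therefore
\begin{equation}\label{eq:gap}
|\delta_0(P_\epsilon)-\delta_0(P_0)|=\frac{\epsilon\,|q(-1)|\,(1-\rho^2)}{8\bar\gamma\,|1-a|}\,\rho^{k-1}\ge\frac{\epsilon\rho^k}C .
\end{equation}

\paragraph{Step 3: the distance between the data.}
For $y\in\{0,1\}^T$, let $B_y:=U^{|y|}(1-U)^{T-|y|}$, where $|y|=\sum_sy_s$. For the second type, $P(Y=y|\vartheta)=\gamma^{y_t}B_y/\omega$. Under $P_0$, the probability of $y$ is thus at least $\gamma^{y_t}E_0[B_y]/\bar\gamma$. Under $P_\epsilon$, it changes by $\epsilon\gamma^{y_t}E_0[B_y\cos k\vartheta]/\bar\gamma$. Revealing the type can only increase the chi-square divergence. So for one observation, this divergence is at most
$$\epsilon^2\sum_y\frac{E_0[B_y\cos k\vartheta]^2}{E_0[B_y]}=\epsilon^2E_0[\cos k\vartheta\cdot\mathcal K(\cos k\vartheta)],\qquad\mathcal Kf:=\sum_yB_y\frac{E_0[B_yf]}{E_0[B_y]} .$$
The operator $\mathcal K$ is self-adjoint. Under $E_0$, $U$ has the Beta$(1/2,1/2)$ law. So $\mathcal K$ maps $U^j$ to the mean of $\prod_{i=0}^{j-1}(S+i+1/2)/(T+i+1)$, where $S$ is binomial with parameters $T$ and $U$. This is a polynomial in $U$ of degree at most $j$, whose coefficient of degree $j$ is
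$$\lambda_j:=\prod_{i=0}^{j-1}\frac{T-i}{T+i+1}.$$
It follows that the orthogonal polynomial $\cos k\vartheta$ is an eigenfunction of $\mathcal K$ with eigenvalue $\lambda_k$. The divergence is thus at most $\epsilon^2\lambda_k$. We have $\lambda_{T+1}=0$ and, for $k\le T$,
$$\lambda_k\le\exp\Big(-2\sum_{i=1}^{k-1}\psi'(i/T)\Big)\le\exp\Big(-2T\psi\Big(\frac{k-1}T\Big)\Big).$$

\paragraph{Step 4: conclusion.}
Fix $\epsilon_0\in(0,1/2]$. Take $(k,\epsilon)=(\lceil K\rceil+1,\epsilon_0)$ if $\rho^K\ge n^{-1/2}$, and $(k,\epsilon)=(2,\epsilon_0n^{-1/2})$ otherwise. In the first case, either $k=T+1$, or $K<T$ and then $2T\psi(K/T)=\ln n$. So $\epsilon^2\lambda_k\le\epsilon_0^2/n$ in all cases. The total variation distance between the two samples is then at most $\frac12(e^{\epsilon_0^2}-1)^{1/2}\le\epsilon_0$. By \eqref{eq:gap}, the two effects differ by some $d\ge\epsilon_0\eta_{n,T}/C$.

For any estimator, the two risks add up to at least $(1-\epsilon_0)d$. Taking $\epsilon_0=1/2$ proves the first claim. Under $P_0$, an interval with coverage $1-\tau$ on $\PT$ contains both effects with probability at least $1-2\tau-\epsilon_0$. Taking $\epsilon_0=(1-2\tau)/2$ proves the second.

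\subsection{Theorem \ref{thm:rootn}}

Let $T^*:=\kappa\ln n$ and $k^*:=u^*T^*$, so that $\sqrt n\rho^K=\rho^{K-k^*}$. For fixed $n$, view $K$ as a function of a real $T>0$. By the definition of $u^*$, $K=k^*$ at $T=T^*$. The ratio $K/T$ is nonincreasing in $T$. The ratio $K/\sqrt T$ is nondecreasing, because $\psi(u)/u^2$ is increasing. Hence $K-k^*$ lies between
$$u^*(T-T^*)\qquad\text{and}\qquad k^*\left(\sqrt{T/T^*}-1\right)=\frac{u^*(T-T^*)}{1+\sqrt{T/T^*}} .$$
If $T\le T^*$, this gives $u^*(T-T^*)\le K-k^*\le u^*(T-T^*)/2$. If $T\ge T^*$, it gives $K-k^*\ge u^*\min(T-T^*,T^*)/3$. So $\sqrt n\rho^K$ is bounded if and only if $T-T^*$ is bounded below, and it tends to zero if $T-T^*\to\infty$. Point 1 and the first claim of Point 2 now follow from Theorem \ref{thm:minimax}.

Under the condition of Point 2, $\zeta\to0$ by \eqref{eq:choice}. Let $g_i:=g(X_i,\alpha_i,\beta_0)$. By \eqref{eq:beta} and \eqref{eq:U0}, $E_P[n^{-1}\sum_i(\widehat\phi_i-g_i)^2]\to0$ uniformly on $\PT$. By the triangle inequality, $\widehat\sigma$ differs from the sample standard deviation of the $g_i$ by a term that tends to zero in probability, uniformly. The $g_i$ are i.i.d.\ and uniformly bounded. Thus, uniformly over $\sigma_P\ge\underline\sigma$, $\widehat\sigma/\sigma_P\to1$ in probability, and $\sqrt n(\delta_n-\delta_0)/\sigma_P$ is asymptotically standard normal by the Berry--Esseen theorem. Together with the first claim of Point 2, this gives the stated coverage.

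\end{document}
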